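\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{proposition}[theorem]{{\sc Proposition}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\newtheorem{example}[theorem]{{\sc Example}}

\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Moderate deviations via higher cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a moderate deviation principle for standardized random variables whose
cumulants satisfy $|\Gamma_j|\le (j!)^{1+\gamma}/\Delta^{j-2}$ only for the orders
$m\le j\le \Delta^{2/(1+2\gamma)}$. Nothing is assumed about the orders
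$3,\dots,m-1$, the index $m$ may tend to infinity, and exponential moments need not
exist. The principle holds up to the scale $\Delta^{1/(1+2\gamma)}e^{-C\sqrt m}$, and
this is optimal apart from the value of $C$. For bounded $m$ we obtain the full range
of the theorem of D\"oring and Eichelsbacher, which is the case $m=3$. As a
consequence, for $\gamma>0$ the cumulant bound may be multiplied by any fixed power of
$\Delta$ without reducing the range. We also obtain Cram\'er-type and Berry--Esseen
bounds, and we give applications to dependency graphs and degenerate $U$-statistics.
\end{abstract}
\maketitle

\section{Introduction}

Bounds on cumulants are a standard route to quantitative limit theorems for dependent
random variables; see the monograph \cite{SS} and the survey \cite{DJS}. If $X$ is a
real random variable with $\E|X|^j<\infty$, its \emph{$j$th cumulant} is
\[
\Gamma_j(X):=(-i)^j\frac{d^j}{dt^j}\log \E\bigl[e^{itX}\bigr]\Big|_{t=0}.
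\]
We write $\V$ for the variance and $\Phi$ for the standard normal distribution
function, and $a_n\ll b_n$ means $a_n/b_n\to0$. Let $Z_n$ be centered with variance
one. The \emph{Statulevi\v{c}ius condition} with parameters $\gamma\ge0$ and
$\Delta_n>0$ reads
\begin{equation}\label{eq:S}
|\Gamma_j(Z_n)|\le \frac{(j!)^{1+\gamma}}{\Delta_n^{j-2}}\qquad\text{for all }j\ge3 .
\end{equation}
Rudzkis, Saulis and Statulevi\v{c}ius \cite{RSS} derived from it Cram\'er-type tail
estimates up to the scale
\[
R_n:=\Delta_n^{1/(1+2\gamma)} .
\]
Following \cite{ERS}, D\"oring and Eichelsbacher \cite[Theorem 1.1]{DE} deduced that
$(Z_n/a_n)_n$ satisfies a moderate deviation principle whenever $1\ll a_n\ll R_n$.
The scale $R_n$ is already critical for sums of independent variables, see
\cite[Section 1.3]{DJS}. So a general improvement has to come from the hypothesis.

At the upper end the situation is classical: cumulants of order larger than $R_n^2$
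are not needed. This follows from \cite[Lemma 2.2]{SS}, which was used for moderate
deviations in \cite{PS}. At the lower end, Janson \cite{Janson} showed that the central
limit theorem holds as soon as $\Gamma_j(Z_n)\to0$ for all $j\ge m$, where $m$ is any
fixed integer. His proof combines a compactness argument with the theorem of
Marcinkiewicz \cite{Mar}, and it gives no rate; compare the discussion in \cite{FMN2}.
Sapogov \cite{Sap} proved a stability version of Marcinkiewicz's theorem for
characteristic functions which are uniformly close to the exponential of a polynomial.
The closest results to ours are the quantitative Marcinkiewicz theorems of Michelen and
Sahasrabudhe \cite{MS}, Eremenko and Fryntov \cite{EF} and Dinh, Ghosh, Tran and Tran
\cite{DGTT}; see \cite{HST} for consequences concerning moderate deviations. They
assume that the moment generating function exists and has no zeros in a strip or a
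disc. This information is not available if $\gamma>0$, or if only finitely many
cumulants are controlled.

In this paper we determine how many low-order cumulants may be omitted from
\eqref{eq:S}, and what their omission costs.

Recall from \cite{DZ} that real random variables $Y_n$ satisfy the large deviation
principle with speed $s_n\to\infty$ and rate function $I$ if, for every Borel set $B$,
\[
-\inf_{\operatorname{int}B}I\le\liminf_{n\to\infty}\frac{\log\PP(Y_n\in B)}{s_n}
\le\limsup_{n\to\infty}\frac{\log\PP(Y_n\in B)}{s_n}\le-\inf_{\operatorname{cl}B}I .
\]
We say that $(Z_n)_n$ satisfies the \emph{moderate deviation principle (MDP) at scale
$a_n$} if this holds for $Y_n=Z_n/a_n$ with $s_n=a_n^2$ and $I(x)=x^2/2$. Our main
result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C\ge1$ with the following property. Let $\gamma\ge0$,
$\Delta_n>0$ and $R_n=\Delta_n^{1/(1+2\gamma)}$, and let $m_n\ge3$ be integers. Let
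$Z_n$ be centered random variables with variance one and finite moments of all integer
orders up to $R_n^2$, such that
\begin{equation}\label{eq:W}
|\Gamma_j(Z_n)|\le \frac{(j!)^{1+\gamma}}{\Delta_n^{j-2}}
\qquad\text{for }m_n\le j\le R_n^2 .
\end{equation}
Then $(Z_n)_n$ satisfies the MDP at every scale $a_n$ with
\[
1\ll a_n\ll R_n\,e^{-C\sqrt{m_n}} .
\]
\end{theorem}

For bounded $m_n$ the range is $1\ll a_n\ll R_n$, exactly as under \eqref{eq:S}. For
$m_n=o(\log^2\Delta_n)$ it extends to $R_n^{1-o(1)}$. The theorem follows from a
non-asymptotic statement, according to which the missing bounds are forced by the
assumed ones. Here we drop the index $n$.

\begin{theorem}\label{thm:finite}
The constant $C$ can be chosen such that the following holds. If $Z$ is as in
Theorem~\ref{thm:main} and $\Theta:=Re^{-C\sqrt m}\ge1$, then
\begin{gather}
|\Gamma_j(Z)|\le j!/\Theta^{j-2}\qquad\text{for }3\le j\le R^2/4,\label{eq:fin1}\\
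\Bigl|\log\frac{\PP(\pm Z\ge x)}{1-\Phi(x)}\Bigr|\le\frac{1+x^3}{\Theta}
\qquad\text{for }0\le x\le\Theta,\label{eq:fin2}\\
\sup_{x\in\R}|\PP(Z\le x)-\Phi(x)|\le1/\Theta .\label{eq:fin3}
\end{gather}
\end{theorem}

In applications, cumulant estimates usually come with an additional factor $H_n\ge1$,
which is large when the variance is smaller than the estimate itself suggests. The
usual remedy, used for subgraph counts in \cite[Section 2]{DE}, is to write
$H_n\le H_n^{j-2}$ and to replace $\Delta_n$ by $\Delta_n/H_n$. This shrinks the range
and leaves nothing once $H_n\ge\Delta_n$. For $\gamma>0$ the loss is almost entirely
avoidable.

\begin{theorem}\label{thm:pref}
Let $\gamma>0$, $\Delta_n\ge2$ and $H_n\ge1$. Let $Z_n$ be centered, with variance one
and finite moments of all orders, and assume that
\begin{equation}\label{eq:H}
|\Gamma_j(Z_n)|\le H_n\frac{(j!)^{1+\gamma}}{\Delta_n^{j-2}}\qquad\text{for all }j\ge3 .
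\end{equation}
Put $C_\gamma=C\sqrt{2+1/\gamma}$ and suppose that
\[
T_n:=\Delta_n^{1/(1+2\gamma)}
\exp\Bigl(-C_\gamma\sqrt{\log H_n/\log\Delta_n}\Bigr)\longrightarrow\infty .
\]
Then the MDP holds at every scale $1\ll a_n\ll T_n$, and
$\sup_x|\PP(Z_n\le x)-\Phi(x)|=O(1/T_n)$. In particular, if $\Delta_n\to\infty$ and
$H_n$ is at most a fixed power of $\Delta_n$, the MDP holds in the full range
$1\ll a_n\ll\Delta_n^{1/(1+2\gamma)}$.
\end{theorem}

\begin{proof}
Since $T_n\to\infty$, we have $R\to\infty$ and $\log H=O(\log^3R)$. Let
$m=3+\lfloor\log H/(\gamma\log R)\rfloor$. The inequality $j!\le(2j)^{j-2}$ gives
\begin{equation}\label{eq:red}
\frac{(j!)^{\gamma}}{\Delta^{j-2}}\le\Bigl(\frac{2j}{R^2}\Bigr)^{\gamma(j-2)}R^{2-j}
\qquad(j\ge3).
\end{equation}
Let $m\le j\le R^2/4$. If $2j\le R$, then
$H(2j/R^2)^{\gamma(j-2)}\le HR^{-\gamma(m-2)}\le1$. If $2j>R$, the same quantity is at
most $H2^{-\gamma(R/2-2)}$, which is less than one for large $n$. Hence \eqref{eq:W}
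holds for large $n$ with $(0,R/2)$ in place of $(\gamma,\Delta)$. As
$C\sqrt m\le C\sqrt3+C_\gamma\sqrt{\log H/\log\Delta}$, the claims follow from
Theorems~\ref{thm:main} and~\ref{thm:finite}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:pref} has no analogue with the same range for $\gamma=0$. A
standardized Poisson variable with mean $n$ has $\Gamma_j=n^{1-j/2}$, so it satisfies
\eqref{eq:H} with $\gamma=0$, $H_n=n$ and $\Delta_n=\sqrt n\log n$. But by Cram\'er's
theorem the MDP fails at the scale $\sqrt n\ll\Delta_n$. For $\gamma=0$, condition
\eqref{eq:H} provides a zero-free disc, and \cite{DGTT} gives the bound
$O(\log(H_n\Delta_n)/\Delta_n)$ for the Kolmogorov distance.
\end{remark}

The square roots in Theorems~\ref{thm:main} and~\ref{thm:pref} cannot be improved.

\begin{theorem}\label{thm:opt}
For every $\gamma\ge0$ there are $c>0$ and $m_0$ with the following property. Let
$\Delta_n\ge1$ and integers $m_n\ge m_0$ be given, and put
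$b_n=R_ne^{-c\sqrt{m_n}}$. Then there are bounded symmetric random variables $Z_n$ with
variance one which satisfy \eqref{eq:W}, such that:
\begin{enumerate}
\item[(a)] if $b_n\to\infty$, the MDP at scale $b_n$ fails;
\item[(b)] if $(b_n)_n$ is bounded, $Z_n$ does not converge to the standard normal law.
\end{enumerate}
If $\gamma>0$, these variables satisfy the bound in \eqref{eq:W} for all $j\ge m_n$,
and they satisfy \eqref{eq:H} with $H_n=\Delta_n^{m_n}$.
\end{theorem}

Thus the number of cumulants that can be omitted without losing asymptotic normality
is of the exact order $\log^2\Delta_n$. For $\gamma>0$, the largest admissible
$\log H_n$ in \eqref{eq:H} is of the exact order $\log^3\Delta_n$. We have not tried to
optimize $C$ and $c$. For $\gamma=0$, optimality is asserted only for the finite set
of orders in \eqref{eq:W}.

Section~\ref{sec:dep} contains applications to dependency graphs and $U$-statistics.
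Theorem~\ref{thm:opt} is proved in Section~\ref{sec:opt}, and Theorems~\ref{thm:main}
and~\ref{thm:finite} are proved in Section~\ref{sec:proof}.

\section{Applications to dependency graphs}\label{sec:dep}

A graph on a finite index set $\mathcal I$ is a \emph{dependency graph} for
$(X_\alpha)_{\alpha\in\mathcal I}$ if any two disjoint sets of vertices which are not
joined by an edge index independent subfamilies. Let $N=|\mathcal I|$ and let $D$ be
the maximal degree. Sharpening bounds of \cite{Janson} and \cite{DE}, F\'eray, M\'eliot
and Nikeghbali \cite[Section 9.1]{FMN} proved that
\begin{equation}\label{eq:FMN}
\Bigl|\Gamma_j\Bigl(\sum_{\alpha\in\mathcal I}X_\alpha\Bigr)\Bigr|
\le 2^{j-1}j^{j-2}N(D+1)^{j-1}\max_{\alpha\in\mathcal I}\E|X_\alpha|^j
\end{equation}
whenever the summands have finite moments of all orders.

\begin{theorem}\label{thm:dep}
Let $\gamma>0$. Let $S_n$ be a sum of $N_n$ random variables $X_{n,\alpha}$ which have
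a dependency graph of maximal degree $D_n$ and satisfy
$\E|X_{n,\alpha}|^j\le K_n^j(j!)^\gamma$ for all $j\ge3$. Put
\[
\sigma_n^2=\V S_n,\qquad \Delta_n=\frac{\sigma_n}{2eK_n(D_n+1)},\qquad
H_n=\frac{N_n}{D_n+1},
\]
and assume $\Delta_n\ge2$. Then $Z_n=(S_n-\E S_n)/\sigma_n$ satisfies \eqref{eq:H}. In
particular, if $\Delta_n\to\infty$ and $\Delta_n\ge H_n^{\varepsilon}$ for some
$\varepsilon>0$, then the MDP holds for $1\ll a_n\ll\Delta_n^{1/(1+2\gamma)}$, and the
Kolmogorov distance to the normal law is $O(\Delta_n^{-1/(1+2\gamma)})$.
\end{theorem}

\begin{proof}
For $j\ge3$ we have $j^{j-2}\le e^{j-2}j!$, so \eqref{eq:FMN} yields
\begin{equation}\label{eq:dep}
|\Gamma_j(Z_n)|\le\frac{H_n}{2e^2\Delta_n^2}\cdot\frac{(j!)^{1+\gamma}}{\Delta_n^{j-2}} .
\end{equation}
This implies \eqref{eq:H}, and Theorem~\ref{thm:pref} applies.
\end{proof}

\begin{remark}
The hypothesis $\Delta_n\ge H_n^\varepsilon$ is the type of condition under which
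Janson \cite{Janson} obtained a central limit theorem without a rate. Inserting
\eqref{eq:dep} into \cite[Theorem 1.1]{DE} gives the MDP only for
$a_n\ll\min\{\Delta_n,\Delta_n^3/H_n\}^{1/(1+2\gamma)}$, which requires
$\Delta_n\gg H_n^{1/3}$.
\end{remark}

\begin{example}[\emph{Degenerate incomplete $U$-statistics}]
Let $Y_1,Y_2,\dots$ be independent and identically distributed. Let $h$ be a symmetric
kernel with $\E[h(Y_1,Y_2)\mid Y_1]=0$, $\E h(Y_1,Y_2)^2=1$ and
$\E|h(Y_1,Y_2)|^j\le K^j(j!)^\gamma$ for $j\ge3$, where $\gamma>0$. Let $S_n$ be the
sum of $h(Y_i,Y_k)$ over the edges $\{i,k\}$ of a $d_n$-regular graph on
$\{1,\dots,n\}$. The summands are uncorrelated, and the line graph is a dependency
graph. Hence $\sigma_n^2=N_n=nd_n/2$ and $D_n+1=2d_n-1$, so that
$\Delta_n\asymp\sqrt{n/d_n}$ and $H_n\asymp n$. If $d_n\le n^{1-\varepsilon}$, then
$S_n/\sigma_n$ satisfies the MDP for
\[
1\ll a_n\ll(n/d_n)^{1/(2+4\gamma)} .
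\]
The same cumulant bound combined with \cite[Theorem 1.1]{DE} gives $n/d_n^3$ in place
of $n/d_n$, and so gives nothing for $d_n\ge n^{1/3}$.
\end{example}

\begin{remark}
Only the form of \eqref{eq:FMN} matters. Suppose that
$|\Gamma_j(S_n)|\le nK^j(j!)^{1+\gamma}$ for all $j\ge3$, with fixed $K$ and
$\gamma>0$. Bounds of this form are proved for stabilizing functionals in \cite{ERS}.
Theorem~\ref{thm:pref} with $\Delta_n=\sigma_n/K$ and $H_n=n$ gives the MDP for
$1\ll a_n\ll\sigma_n^{1/(1+2\gamma)}$ under any lower bound
$\sigma_n^2=\V S_n\ge n^\varepsilon$. It still gives a non-empty range if only
$\log\sigma_n\gg(\log n)^{1/3}$.
\end{remark}

\section{Optimality of the range}\label{sec:opt}

We construct a random variable whose cumulant generating function is extremely close
to a non-quadratic polynomial of degree less than $m$. For $m\ge144$ put
$\beta=\sqrt m/6\ge2$ and
\[
g(z)=\frac{z^2}2+\int_0^1\bigl(\cosh(uz)-1\bigr)\,du+1-\cos(z/\beta)
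=\sum_{j\ge2}g_jz^j .
\]
The first two terms belong to a Gaussian and a compound Poisson law. The cosine makes
$\Re g$ very negative at a height of order $\beta^2$, which will allow us to cut off
the inverse Laplace integral there. The function $g$ is even. We have
$2g_2=4/3+\beta^{-2}$ and $g_j=1/(j+1)!\pm\beta^{-j}/j!$ for even $j\ge4$, whence
\begin{equation}\label{eq:gj}
0\le g_j\le2/j!\quad(j\ge2),\qquad g_4\ge1/200 .
\end{equation}
Let $p(z)=\sum_{j<m}g_jz^j$. Note that $|p|\le2$ on the unit disc.

\begin{lemma}\label{lem:constr}
There are absolute constants $m_1$ and $\lambda_0\ge1$ such that for $m\ge m_1$ and
$\lambda\ge\lambda_0$ there is a bounded symmetric random variable $X$ with
\[
\bigl|\log\E e^{\zeta X}-\lambda p(\zeta)\bigr|\le\varepsilon:=\exp(-\lambda e^\beta/5)
\qquad\text{for all complex }|\zeta|\le1 .
\]
\end{lemma}

\begin{proof}
Throughout, $\lambda\ge1$, and $\beta$ exceeds a sufficiently large absolute constant.
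Let $h=3\beta^2$ and $\mathcal R=\{z:|\Re z|\le\beta,\ |\Im z|\le h\}$. For
$|z|\le6\beta^2=m/6$ we have $|g(z)-p(z)|\le2\sum_{j\ge m}(e/6)^j\le4\cdot2^{-m}$. By
Cauchy's estimates, $g-p$ and its first three derivatives are at most $1/4$ in modulus
on $\mathcal R$.

\emph{Step 1: estimates on $\mathcal R$.} Let $\theta\in[-\beta,\beta]$. On the
horizontal sides,
\begin{equation}\label{eq:hor}
\Re p(\theta\pm ih)\le\beta^2/2+\cosh\beta+1/4-\cos(1)\cosh(3\beta)\le-e^{2\beta}.
\end{equation}
For $|y|\le h$ put $w(y)=p(\theta+iy)-p(\theta)-iyp'(\theta)$. The cosine contributes
$-\cos(\theta/\beta)(\cosh(y/\beta)-1)\le0$ to $\Re w(y)$. By Taylor's formula, $p-g$
contributes at most $y^2/8$. Thus
\begin{equation}\label{eq:vert}
\Re w(y)\le-\frac{y^2}4-\int_0^1\cosh(u\theta)\bigl(1-\cos(uy)\bigr)\,du .
\end{equation}
Restricting the integral to $[1/2,1]$, we see that for $|y|\ge1$ it is at least
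$c_0e^{|\theta|/2}$, with an absolute constant $c_0>0$. Further, $v:=p''(\theta)$
satisfies
\[
\tfrac34+\int_0^1u^2\cosh(u\theta)\,du\le v\le3e^{|\theta|} .
\]
For $|y|\le1$ we have
$|p'''(\theta+iy)|\le\int_0^1u^3\cosh(u\theta)\,du+\beta^{-3}\cosh(1/\beta)+1/4\le v$,
and hence $|w(y)+vy^2/2|\le v|y|^3/6$. It follows that
\begin{align*}
\int_{-1}^1\bigl|e^{\lambda w(y)}-e^{-\lambda vy^2/2}\bigr|\,dy
&\le\int_\R\frac{\lambda v|y|^3}{6}e^{-\lambda vy^2/3}\,dy
=O\Bigl(\frac1{\lambda v}\Bigr),\\
\int_{1\le|y|\le h}\bigl|e^{\lambda w(y)}\bigr|\,dy
&=O\bigl(\exp(-c_0\lambda e^{|\theta|/2})\bigr).
\end{align*}
So $\sqrt{\lambda v}\int_{-h}^he^{\lambda w(y)}\,dy\to\sqrt{2\pi}$ as
$\lambda\to\infty$, uniformly in $\beta$ and $\theta$. The integral is real because
$w(-y)=\overline{w(y)}$. Therefore it is positive for $\lambda\ge\lambda_0$, where
$\lambda_0$ is an absolute constant.

\emph{Step 2: the density.} Let $L=\lambda p'(\beta)$. For $|x|\le L$ let
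$\theta(x)\in[-\beta,\beta]$ be the unique solution of $\lambda p'(\theta)=x$. Define
\[
J(\theta,x)=\frac1{2\pi i}\int_{\theta-ih}^{\theta+ih}e^{\lambda p(z)-zx}\,dz,
\qquad f(x)=J(\theta(x),x).
\]
The function $f$ is continuous and even, and it is positive by Step 1. Let $X$ have a
density proportional to $f$ on $[-L,L]$.

\emph{Step 3: the Laplace transform.} Both $p(\beta)$ and $p'(\beta)$ are asymptotic to
$e^\beta/(2\beta)$ as $\beta\to\infty$. Hence
\begin{equation}\label{eq:L}
L\le\lambda e^\beta,\qquad(\beta-1)L-\lambda p(\beta)\ge\lambda e^\beta/4 .
\end{equation}
Let $|\zeta|\le1$. For $0\le x\le L$, Cauchy's theorem and \eqref{eq:hor} give
$|f(x)-J(\beta,x)|\le\beta\exp(-\lambda e^{2\beta})$. So replacing $f(x)$ by
$J(\beta,x)$ changes $\int_0^Le^{\zeta x}f(x)\,dx$ by at most $\exp(-\lambda e^\beta)$.
Moreover,
\[
\int_0^Le^{\zeta x}J(\beta,x)\,dx
=\frac1{2\pi i}\int_{\beta-ih}^{\beta+ih}e^{\lambda p(z)}\,
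\frac{1-e^{-(z-\zeta)L}}{z-\zeta}\,dz .
\]
By \eqref{eq:vert} and \eqref{eq:L}, the term containing $e^{-(z-\zeta)L}$ contributes
at most $h\exp(-\lambda e^\beta/4)$. What remains is the part of the Cauchy integral
$\frac1{2\pi i}\oint_{\partial\mathcal R}e^{\lambda p(z)}(z-\zeta)^{-1}dz$ over the
right side of $\mathcal R$. In the same way the interval $[-L,0]$ yields the part over
the left side. The horizontal sides are controlled by \eqref{eq:hor}. Altogether,
\[
\Bigl|\int_{-L}^Le^{\zeta x}f(x)\,dx-e^{\lambda p(\zeta)}\Bigr|
\le3h\exp(-\lambda e^\beta/4).
\]
Since $|p(\zeta)|\le2$, the integral equals $e^{\lambda p(\zeta)}(1+\eta(\zeta))$ with
$|\eta(\zeta)|\le\varepsilon/4$. Dividing by its value at $\zeta=0$ and taking
logarithms proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
We omit the index $n$. Take $X$ from Lemma~\ref{lem:constr} with
$\lambda=\max\{\lambda_0,b^2\}$, and let $m_0\ge m_1$ be so large that
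$\varepsilon\le1/400$. By Cauchy's estimates, $\Gamma_j(X)/j!$ differs from the $j$th
coefficient of $\lambda p$ by at most $\varepsilon$. In particular $\sigma^2:=\V X$
satisfies $|\sigma^2-2\lambda g_2|\le2\varepsilon$, so $\lambda\le\sigma^2\le2\lambda$.
Put $Z=X/\sigma$. By \eqref{eq:gj},
\begin{equation}\label{eq:crude}
|\Gamma_j(Z)|\le j!\qquad\text{for all }j\ge3 .
\end{equation}
Write $k=c\sqrt m=6c\beta$, so that $\sigma\ge b=Re^{-k}$. For $j\ge m$ we obtain
\[
\frac{|\Gamma_j(Z)|}{j!}\le\exp\bigl(-R^2e^{\beta-2k}/5\bigr)\,e^{kj}R^{-j}.
\]
If $\gamma=0$ and $j\le R^2$, this is at most $\Delta^{-j}$ provided that
$5k\le e^{\beta-2k}$. If $\gamma>0$, the inequality $x^j\le j!e^x$ with
$x=e^{k/\gamma}R^2$ shows that it is at most $(j!)^\gamma\Delta^{-j}$ for every
$j\ge m$, provided that $5\gamma e^{k/\gamma}\le e^{\beta-2k}$. In both cases the
proviso holds if $c$ is small and $m_0$ is large, depending only on $\gamma$. This
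proves \eqref{eq:W} and its extension to all $j\ge m$ for $\gamma>0$. Together with
\eqref{eq:crude} it gives \eqref{eq:H} with $H=\Delta^m$.

(a) For large $n$ we have $\lambda=b^2$. Put $\tau=b/\sigma$. Then
$1/2\le\tau^2\le1$ and $g_2\tau^2\to1/2$. For $0\le t\le1$,
\[
\psi_n(t):=b^{-2}\log\E e^{tbZ}=p(t\tau)+o(1).
\]
In particular $\psi_n(1)$ is bounded. If the MDP held at scale $b$, Varadhan's lemma
\cite[Theorem 4.3.1]{DZ} would give $\psi_n(1/2)\to\sup_x(x/2-x^2/2)=1/8$. However, by
\eqref{eq:gj},
\[
p(\tau/2)\ge\frac{g_2\tau^2}4+\frac{g_4\tau^4}{16}\ge\frac18+\frac1{12800}+o(1).
\]

(b) Now $\lambda$ is bounded, so
$\Gamma_4(Z)\ge24(\lambda/200-\varepsilon)/(4\lambda^2)$ stays away from zero. By
\eqref{eq:crude}, every moment of $Z$ is bounded in $n$. Convergence to the normal law
would therefore imply $\Gamma_4(Z)\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

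To pass from cumulants to tail probabilities we use the following result of Rudzkis,
Saulis and Statulevi\v{c}ius \cite{RSS}; see \cite[Lemma 2.2]{SS} or
\cite[Theorem 2.2]{DJS}.

\begin{lemma}\label{lem:RSS}
Let $s\ge2$ be an even integer and let $D>0$ satisfy $s\le2D^2$. Let $Z$ be centered
with variance one and $\E Z^{s+2}<\infty$, and assume
$|\Gamma_j(Z)|\le(j-2)!/D^{j-2}$ for $3\le j\le s+2$. Then, for
$0\le x\le\sqrt s/10$,
\[
\frac{\PP(Z\ge x)}{1-\Phi(x)}=e^{L(x)}\Bigl(1+q(x)\frac{x+1}{\sqrt s}\Bigr),
\]
where $|L(x)|\le1.2\,x^3/D$ and $|q(x)|$ is bounded by an absolute constant.
\end{lemma}

The new ingredient is a Marcinkiewicz theorem for finite cumulant sequences.

\begin{proposition}\label{prop:key}
There is an absolute constant $C_0$ with the following property. Let $m\ge3$, and let
$M\ge e^{2C_0\sqrt m}$ be an even integer. Let $Z$ be centered with variance one and
$\E Z^M<\infty$. If $|\Gamma_j(Z)|\le j!\,M^{1-j/2}$ for $m\le j\le M$, then
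\[
|\Gamma_j(Z)|\le j!\Bigl(\frac{e^{C_0\sqrt m}}{\sqrt M}\Bigr)^{j-2}
\qquad\text{for }3\le j\le M .
\]
\end{proposition}

We prepare the proof with three lemmas. They hold for every even $M\ge4$ and every
centered $Z$ with variance one and $\E Z^M<\infty$. Put $A=1000$ and
\[
c_j=\frac{\Gamma_j(Z)}{j!},\qquad \Lambda(z)=\sum_{j=2}^Mc_jz^j,\qquad
F(r)=\sum_{j=2}^M|c_j|r^j ,
\]
and define $r_0>0$ by $F(r_0)=M$. Note that $c_2=1/2$ and $2/A\le e^{-6}$. We want to
show that $r_0$ is not much smaller than $\sqrt M$. The first lemma is a truncation of
the kind used in \cite{RSS}.

\begin{lemma}\label{lem:trunc}
There is an entire function $\varphi$ with $|\varphi(z)|\le\varphi(\Re z)$ for all $z$,
and
\[
|\varphi(z)-e^{\Lambda(z)}|\le e^{-M}\qquad\text{for }|z|\le e^{-6}r_0 .
\]
\end{lemma}

\begin{proof}
Write $e^{\Lambda(z)}=\sum_ke_kz^k$. Then $e_k=\E Z^k/k!$ for $k\le M$, and
$\sum_k|e_k|r_0^k\le e^M$. With $L=e^3M/r_0$ we get
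$\E Z^M\le M!\,e^Mr_0^{-M}\le e^{-2M}L^M$, and therefore
\[
\E\bigl[|Z|^k1_{\{|Z|>L\}}\bigr]\le e^{-2M}L^k\qquad(0\le k\le M).
\]
Let $\varphi(z)=\E[e^{zZ}1_{\{|Z|\le L\}}]$. The first property is clear. For
$|z|\le e^{-6}r_0$ we have $L|z|\le e^{-3}M$, and comparing Taylor series gives
\begin{align*}
|\varphi(z)-e^{\Lambda(z)}|
&\le e^{-2M}e^{L|z|}+\sum_{k>M}\frac{(L|z|)^k}{k!}+\sum_{k>M}|e_k||z|^k\\
&\le e^{-2M+M/20}+e^{-2M}+e^{-5M}\le e^{-M}.\qedhere
\end{align*}
\end{proof}

The next lemma is the main step. The approximation $\varphi\approx e^\Lambda$ is known
only on a disc, and we continue it along the imaginary axis up to a height $\ell r$.
This bounds $\Lambda$ on a long segment at the cost of a factor $e^{O(\ell)}$. Passing
from the segment back to a disc costs $e^{O(d/\ell)}$ if $\Lambda$ is essentially of
degree $d$. The choice $\ell\approx\sqrt d$ produces the square root in our theorems.

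\begin{lemma}\label{lem:growth}
Let $\ell\ge1$ and $d\ge2$ be integers, let $0<r\le r_0/A$, and put
$F_*=\max\{F(r),1\}$. If
\begin{equation}\label{eq:tail}
\sum_{d<j\le M}|c_j|(A\ell r)^j\le F_*,
\end{equation}
then $F(Ar)\le\exp\bigl(2A(\ell+d/\ell)\bigr)F_*$.
\end{lemma}

\begin{proof}
Let $T=16d\cdot15^{8\ell}F_*$. If $M\le6\cdot2^{8\ell}T$, then
$F(Ar)\le M\le96d\cdot30^{8\ell}F_*$, and the claim follows from
$d\le e^{\ell+d/\ell}$. So assume $M>6\cdot2^{8\ell}T$.

Write $\Lambda=p+t$, where $p$ consists of the terms of degree at most $d$. By
\eqref{eq:tail}, $|t(z)|\le F_*$ for $|z|\le A\ell r$. For $0\le k\le8\ell$ let
$z_k=ikr/8$, and let $D_k(\rho)$ be the closed disc of radius $\rho$ around $z_k$.
Lemma~\ref{lem:trunc} gives
\begin{equation}\label{eq:strip}
|\varphi(z)|\le\varphi(\Re z)\le e^{F(r)}+e^{-M}\le2e^{F_*}\qquad(|\Re z|\le r).
\end{equation}

\emph{Step 1: the function $G:=r(\varphi'-\Lambda'\varphi)$ is small near the
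imaginary axis.} Since $j\le2^j$, we have $|r\Lambda'(z)|\le F(2s)$ whenever $s\ge r$
and $|z|\le s$. The discs $D_k(r/2)$ lie in $\{|z|\le2\ell r\}$. On them
$|r\Lambda'|\le F(4\ell r)\le2(4\ell)^dF_*$ by \eqref{eq:tail}, and
$|r\varphi'|\le4e^{F_*}$ by \eqref{eq:strip} and Cauchy's estimate. Hence
\[
|G|\le8(4\ell)^dF_*e^{F_*}\le e^T\qquad\text{on }D_k(r/2).
\]
We can also write $G=r(\varphi-e^\Lambda)'-r\Lambda'(\varphi-e^\Lambda)$. As
$2r\le e^{-6}r_0$, Lemma~\ref{lem:trunc} and Cauchy's estimate give
$|G|\le(1+M)e^{-M}\le e^{-M/2}$ on $D_0(r)$.

If $|G|\le e^{T-\tau}$ on $D_k(r/8)$, then Hadamard's three circles theorem gives
$|G|\le e^{T-\tau/2}$ on $D_k(r/4)$, which contains $D_{k+1}(r/8)$. By induction,
$|G|\le\exp(T-2^{-k-2}M)$ on $D_k(r/4)$. Our assumption on $M$ now yields
\begin{equation}\label{eq:Gsmall}
|G|\le e^{-2T}\qquad\text{on }U:=\bigcup_{0\le k<8\ell}D_k(r/4).
\end{equation}

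\emph{Step 2: $|\Lambda|\le B_k:=15^kF_*$ on the segment $[0,z_k]$, for
$0\le k\le8\ell$.} This is clear for $k=0$. Suppose that it holds for some $k<8\ell$.
Since $B_k<T$, there is a largest $\rho\in(0,r/4]$ such that $|\Lambda|\le T$ on
$D_k(\rho)$. Let $z\in D_k(\rho)$. The path $[0,z_k]\cup[z_k,z]$ lies in $U$, has
length at most $2\ell r$, and $|\Lambda|\le T$ on it. Integrating
$r(\varphi e^{-\Lambda})'=Ge^{-\Lambda}$ along this path and using \eqref{eq:Gsmall},
we find
\[
|\varphi(z)e^{-\Lambda(z)}-1|\le e^{-M}+2\ell e^{-T}\le\tfrac12 .
\]
With \eqref{eq:strip} this gives $\Re\Lambda(z)\le F_*+\log4\le3F_*$. Consequently
$\Re(p(z)-p(z_k))\le5F_*+B_k\le6B_k$ on $D_k(\rho)$. By Carath\'eodory's inequality,
the Taylor coefficients of $p$ at $z_k$ satisfy
$|p^{(j)}(z_k)|\rho^j/j!\le12B_k$ for $j\ge1$. Thus
\begin{equation}\label{eq:boot}
|\Lambda(z)|\le3B_k+12B_k\sum_{j=1}^d\Bigl(\frac{|z-z_k|}\rho\Bigr)^j
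\qquad(z\in D_k(\rho)).
\end{equation}
The right-hand side is at most $15dB_k<T$, so the maximality of $\rho$ forces
$\rho=r/4$. Then \eqref{eq:boot} gives $|\Lambda|\le15B_k$ on $D_k(r/8)$, which
contains $[z_k,z_{k+1}]$. This completes the induction.

\emph{Step 3: back to a disc.} The coefficients of $p$ are real, so Step 2 shows that
$|p(iy)|\le2\cdot15^{8\ell}F_*$ for $|y|\le\ell r$. By Bernstein's lemma, a polynomial
of degree at most $d$ which is bounded by one on $[-1,1]$ is bounded by
$(s+\sqrt{1+s^2})^d\le e^{ds}$ inside the ellipse with foci $\pm1$ and minor semi-axis
$s$. This ellipse contains the disc of radius $s$. Taking $s=2A/\ell$, we obtain
\[
|p(z)|\le2\cdot15^{8\ell}e^{2Ad/\ell}F_*\qquad\text{for }|z|\le2Ar .
\]
Cauchy's estimates, $\sum_{j\ge2}2^{-j}=1/2$ and \eqref{eq:tail} now give
$F(Ar)\le(15^{8\ell}e^{2Ad/\ell}+1)F_*$, which implies the claim.
\end{proof}

The third lemma says that only the quadratic term of $\Lambda$ can dominate all other
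terms. The idea goes back to Marcinkiewicz \cite{Mar}, and related arguments are used
in \cite{MS}.

\begin{lemma}\label{lem:dom}
Let $0<s\le r_0/A$ and $F(s)\ge1$. Suppose that one and the same index $\nu$ maximizes
$|c_j|r^j$ for $r=s/A$ and for $r=As$. Then $\nu=2$ and $F(s)\le s^2$.
\end{lemma}

\begin{proof}
Let $\mu=|c_\nu|s^\nu$. The assumption gives $|c_j|s^j\le A^{-|j-\nu|}\mu$ for all $j$.
Hence $\sum_{j\ne\nu}|c_j|s^j\le\mu/100$, and in particular $\mu\ge1/2$. Suppose that
$\nu\ge3$. The solutions $\vartheta$ of $c_\nu e^{i\nu\vartheta}=|c_\nu|$ have spacing
$2\pi/\nu$, so one of them satisfies $|\vartheta-\pi/2|\le\pi/3$. For it,
$|\cos\vartheta|^\nu\le(\sqrt3/2)^3\le0.65$. At $z=se^{i\vartheta}$ we therefore have
$\Re\Lambda(z)\ge0.99\mu$ and $\Lambda(\Re z)\le0.66\mu$. Lemma~\ref{lem:trunc} yields
\[
e^{0.99\mu}\le|\varphi(z)|+e^{-M}\le\varphi(\Re z)+e^{-M}\le e^{0.66\mu}+2e^{-M}.
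\]
This is impossible, since $0.33\mu>2e^{-4}$. So $\nu=2$ and $F(s)\le2\mu=s^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
It suffices to prove
\begin{equation}\label{eq:goal}
r_0^2\ge Me^{-C_1\sqrt m}
\end{equation}
with an absolute constant $C_1$ which does not depend on $C_0$, provided that $C_0$ is
large. Indeed, $|c_j|\le Mr_0^{-j}$ then gives
$|c_j|\le(e^{3C_1\sqrt m/2}/\sqrt M)^{j-2}$ for $j\ge3$.

Put $r_i=r_0A^{-i}$ and $\delta_i=\log(F(r_i)/F(r_{i+1}))$ for $i\ge0$. Since
$u\mapsto\log F(e^u)$ is convex, we have $\delta_0\ge\delta_1\ge\dots\ge2\log A$.

\emph{Step 1: a bound on $\delta_0$.} Let $\ell=\lceil\sqrt m\rceil$. If
$r_0\ge\sqrt M/(4A^2\ell^3)$, then \eqref{eq:goal} holds. Otherwise
$x:=\ell r_0/\sqrt M\le1/2$, and the hypothesis gives
\[
\sum_{m\le j\le M}|c_j|(\ell r_0)^j\le M\sum_{j\ge3}x^j
\le\frac{2\ell^3r_0^3}{\sqrt M}\le\frac{r_1^2}2\le F(r_1).
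\]
Lemma~\ref{lem:growth} with $r=r_1$ and $d=m-1$ shows that
$M\le e^{6A\sqrt m}\max\{F(r_1),1\}$. If $C_0>3A$, then $M>e^{6A\sqrt m}$, and we
conclude that
\begin{equation}\label{eq:d0}
\delta_0\le6A\sqrt m .
\end{equation}

\emph{Step 2: geometric decay of $\delta_i$.} Let $i_*$ be the largest index with
$F(r_{i_*})\ge1$, and let $i+4\le i_*$. We apply Lemma~\ref{lem:growth} with
$r=r_{i+4}$, $\ell=A^2$ and $d=\lceil\delta_i\rceil\le2\delta_i$. Here
$A\ell r=r_{i+1}$, and \eqref{eq:tail} holds because $\log A>4$ and so
\[
\sum_{d<j\le M}|c_j|r_{i+1}^j\le A^{-d}F(r_i)\le A^{-d}e^{4\delta_i}F(r_{i+4})
\le F(r_{i+4}).
\]
The lemma gives $\delta_{i+3}\le2A^3+4\delta_i/A\le2A^3+\delta_i/2$. By induction and
monotonicity,
\begin{equation}\label{eq:decay}
\delta_i\le2^{-\lfloor i/3\rfloor}\delta_0+4A^3\qquad(0\le i<i_*).
\end{equation}
Summing these bounds, we get
\begin{equation}\label{eq:lower}
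F(r_i)\ge M\exp(-6\delta_0-4A^3i)\qquad(0\le i\le i_*).
\end{equation}
Since $F(r_{i_*+1})<1$ and $\delta_{i_*}\le\delta_0$, it follows that
$\log M\le7\delta_0+4A^3i_*$. Put $K=4A^3+1$ and $i_0=3\lceil\delta_0\rceil$. By
\eqref{eq:d0} and $\log M\ge2C_0\sqrt m$, we have $i_*\ge i_0+2K$ if $C_0$ is large.
Then \eqref{eq:decay} and monotonicity give $\delta_i\le K$ for all $i\ge i_0$.

\emph{Step 3: a dominant term.} Let $\mu_i=\max_j|c_j|r_i^j$, and let $\nu_i\ge2$ be
the largest index at which the maximum is attained. The sequence $(\nu_i)_i$ is
non-increasing. We have $F(r_{i+1})\le\mu_i\sum_{j\ge2}A^{-j}\le\mu_i$ and
$A^{\nu_i}\mu_i\le F(r_{i-1})$. Hence $\nu_i\log A\le\delta_{i-1}+\delta_i$, so that
$\nu_i\le K$ for $i>i_0$. The $K$ numbers
$\nu_{i_0+1},\nu_{i_0+3},\dots,\nu_{i_0+2K-1}$ lie in $\{2,\dots,K\}$, so two
consecutive ones are equal. Thus $\nu_{i-1}=\nu_{i+1}$ for some $i$ with
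$i_0<i<i_0+2K\le i_*$. Lemma~\ref{lem:dom} with $s=r_i$ and \eqref{eq:lower} give
\[
r_0^2\ge r_i^2\ge F(r_i)\ge M\exp\bigl(-6\delta_0-4A^3(i_0+2K)\bigr).
\]
In view of \eqref{eq:d0}, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $M=2\lfloor R^2/4\rfloor$. As $R\ge e^{C\sqrt m}$, for large $C$ we have
$R^2/4\le M\le R^2/2$ and $M\ge e^{2C_0\sqrt m}$. By \eqref{eq:W} and \eqref{eq:red},
$|\Gamma_j(Z)|\le j!\,R^{2-j}\le j!\,M^{1-j/2}$ for $m\le j\le M$.
Proposition~\ref{prop:key} yields
\[
|\Gamma_j(Z)|\le j!/\Theta_0^{j-2}\quad(3\le j\le M),\qquad\text{where }
\Theta_0:=\sqrt Me^{-C_0\sqrt m}\ge\tfrac12e^{C-C_0}\Theta .
\]
This gives \eqref{eq:fin1} for large $C$.

Since $j(j-1)\le6^{j-2}$, Lemma~\ref{lem:RSS} applies to $Z$ and $-Z$ with
$D=\Theta_0/6$ and $s=2\lfloor D^2/2\rfloor$. Here $\Theta_0^2/72\le s\le M-2$. Hence
there is an absolute constant $C_2$ such that, if $\Theta_0\ge C_2$, the left-hand side
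of \eqref{eq:fin2} is at most $C_2(1+x^3)/\Theta_0$ for $0\le x\le\Theta_0/C_2$. For
large $C$ we have $\Theta_0\ge C_2\Theta$, and \eqref{eq:fin2} follows.

For $0\le x\le\Theta/4$, \eqref{eq:fin2} implies
\[
\bigl|\PP(\pm Z\ge x)-(1-\Phi(x))\bigr|
\le(1-\Phi(x))\frac{1+x^3}{\Theta}e^{1+x^2/4}=O(1/\Theta).
\]
For $x>\Theta/4$ both tails are at most their values at $\Theta/4$, which are
$O(1/\Theta)$. The implied constants are absolute. Enlarging $C$ once more preserves
\eqref{eq:fin1} and \eqref{eq:fin2} and gives \eqref{eq:fin3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
This last step is as in \cite{ERS,DE}. Let $\Theta_n=R_ne^{-C\sqrt{m_n}}$ and fix
$x>0$. For large $n$ we have $1\le a_nx\le\Theta_n$. Since
$(1+a_n^3x^3)/\Theta_n=o(a_n^2)$, \eqref{eq:fin2} gives
\begin{equation}\label{eq:tails}
\lim_{n\to\infty}\frac1{a_n^2}\log\PP(\pm Z_n\ge a_nx)=-\frac{x^2}2 .
\end{equation}
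A closed set at distance $x>0$ from the origin is contained in
$(-\infty,-x]\cup[x,\infty)$, which gives the upper bound. For closed sets containing
the origin the upper bound is trivial. If $x>0$ and $\eta>0$, then \eqref{eq:tails}
shows that $\PP(\pm Z_n\ge a_n(x+\eta))$ is negligible compared with
$\PP(\pm Z_n\ge a_nx)$. Hence
\[
\lim_{n\to\infty}\frac1{a_n^2}\log\PP\bigl(\pm Z_n/a_n\in[x,x+\eta)\bigr)=-\frac{x^2}2 .
\]
Together with the continuity of the rate function at zero, this gives the lower bound
for open sets.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and
Applications}, 2nd ed., Springer, New York, 1998.

\bibitem{DGTT} T.-C.~Dinh, S.~Ghosh, H.-S.~Tran and M.-H.~Tran, \emph{Gaussian
fluctuations for spin systems and point processes: near-optimal rates via quantitative
Marcinkiewicz's theorem}, arXiv:2107.08469.

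\bibitem{DE} H.~D\"oring and P.~Eichelsbacher, \emph{Moderate deviations via
cumulants}, J. Theoret. Probab. \textbf{26} (2013), 360--385; arXiv:1012.5027.

\bibitem{DJS} H.~D\"oring, S.~Jansen and K.~Schubert, \emph{The method of cumulants for
the normal approximation}, Probab. Surv. \textbf{19} (2022), 185--270;
arXiv:2102.01459.

\bibitem{ERS} P.~Eichelsbacher, M.~Rai\v{c} and T.~Schreiber, \emph{Moderate deviations
for stabilizing functionals in geometric probability}, Ann. Inst. Henri Poincar\'e
Probab. Stat. \textbf{51} (2015), 89--128; arXiv:1010.1665.

\bibitem{EF} A.~Eremenko and A.~Fryntov, \emph{Stability in the Marcinkiewicz theorem},
arXiv:2106.14078.

\bibitem{FMN} V.~F\'eray, P.-L.~M\'eliot and A.~Nikeghbali, \emph{Mod-$\phi$
Convergence: Normality Zones and Precise Deviations}, Springer, Cham, 2016;
arXiv:1304.2934.

\bibitem{FMN2} V.~F\'eray, P.-L.~M\'eliot and A.~Nikeghbali, \emph{Mod-$\phi$
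convergence, II: Estimates on the speed of convergence}, arXiv:1705.10485.

\bibitem{HST} N.~Heerten, H.~Sambale and C.~Th\"ale, \emph{Probabilistic limit theorems
induced by the zeros of polynomials}, arXiv:2207.08469.

\bibitem{Janson} S.~Janson, \emph{Normal convergence by higher semi-invariants with
applications to sums of dependent random variables and random graphs}, Ann. Probab.
\textbf{16} (1988), 305--312.

\bibitem{Mar} J.~Marcinkiewicz, \emph{Sur une propri\'et\'e de la loi de Gauss},
Math. Z. \textbf{44} (1939), 612--618.

\bibitem{MS} M.~Michelen and J.~Sahasrabudhe, \emph{Central limit theorems and the
geometry of polynomials}, arXiv:1908.09020.

\bibitem{PS} J.~Prochno and M.~Strzelecka, \emph{Moderate deviation principles and
mod-Gaussian convergence for lacunary trigonometric sums}, arXiv:2312.09137.

\bibitem{RSS} R.~Rudzkis, L.~Saulis and V.~Statulevi\v{c}ius, \emph{A general lemma on
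probabilities of large deviations}, Lithuanian Math. J. \textbf{18} (1978), 226--238.

\bibitem{Sap} N.~A.~Sapogov, \emph{The problem of stability for J.~Marcinkiewicz's
theorem}, Zap. Nauchn. Sem. LOMI \textbf{87} (1979), 104--124.

\bibitem{SS} L.~Saulis and V.~Statulevi\v{c}ius, \emph{Limit Theorems for Large
Deviations}, Kluwer, Dordrecht, 1991.

\end{thebibliography}
\end{document}
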